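\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Pf}{\mathsf{P}_{\mathsf{F}}}
\newcommand{\barPf}{\bar{\mathsf{P}}_{\mathsf{F}}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{Exact Error Exponent and Decoding Threshold of\\ Raptor Codes under Maximum Likelihood Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The failure probability of $q$-ary Raptor codes under maximum likelihood decoding is studied. Each term of the union bound of L\'azaro, Liva, Bauch and Paolini is multiplied by an explicit factor of at most one, with no further knowledge of the outer code. For outer codes from the uniform parity-check ensemble, the exact error exponent is determined for every degree distribution and every positive overhead. It is obtained from the union bound by treating the field order as a real parameter and optimizing it for each weight. A converse for all outer codes is proved, which meets this exponent just above the decoding threshold whenever the threshold overhead is positive. For an arbitrary outer code, the exact threshold is expressed through the erasure performance of that code.
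\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ Raptor} code \cite{shokrollahi} encodes $k$ input symbols into $h$ intermediate symbols with a linear outer code, and then transmits sparse random combinations of the intermediate symbols produced by an LT code \cite{luby}. On an erasure channel, maximum likelihood (ML) decoding fails exactly when some nonzero outer codeword is orthogonal to all received combinations. The probability of this event, as a function of the receiver overhead, is the basic performance measure of the code.

Bounds on this probability were derived for LT codes in \cite{rahnavard,schotsch}, and for particular outer codes in \cite{rahnavard,wang}. L\'azaro, Liva, Bauch and Paolini \cite{source} gave a union bound that holds for every outer code and depends only on its weight enumerator. From it they deduced a lower bound on the error exponent and an upper bound on the ML threshold, noting that the latter may not be tight. Similar exponent bounds for fixed-rate Raptor codes appear in \cite{paolini}. To our knowledge, the exact exponent has not been determined.

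Related results are available for sparse random matrices. Their typical rank was found in \cite{ayre,cooper,rank}, and the corresponding matching number in \cite{bls}. These results give no large deviation rates and do not allow an arbitrary outer code. For binary combinations of degree two, the nullity is the number of components of a random graph, whose large deviations were studied in \cite{bgj} through the random-cluster model. For LDPC codes, Mora and Rivoire \cite{mora} predicted error exponents by the nonrigorous cavity method.

This paper proves the following results.
\begin{enumerate}
\item[i)] The main bound of \cite{source} is strengthened term by term, at every block length (Theorem~\ref{th:bound}).
\item[ii)] For every outer code and a Poisson number of received symbols, a class of averages of the number of unresolved dimensions is determined up to a factor $O(h^2)$ (Theorem~\ref{th:poisson}). This gives the exact threshold for an arbitrary outer code (Theorem~\ref{th:threshold}).
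\item[iii)] For the uniform parity-check ensemble, the exact error exponent is found at all positive overheads, together with a converse for all outer codes (Theorem~\ref{th:exponent}). If the threshold overhead is positive, then on an interval above it this exponent is the best that any outer code can achieve, while the exponent bound of \cite{source} is still negative (Corollary~\ref{cor:threshold}).
\end{enumerate}
The exact exponent of an arbitrary outer code with a fixed number of received symbols is not determined here.

The union bound counts a decoding failure once for every codeword that causes it. We correct this by conditioning on one such codeword and bounding from below the number of others. The ingredients have well-known origins. The conditioning is planting, as in \cite{achlioptas}, and the moment parameter plays the role of Gallager's \cite{gallager}. Lemma~\ref{lem:compare} is a form of the interpolation method \cite{guerra,franz}, which was used for codes in \cite{montanari} and for upper bounds on the rank in \cite{rank}. The use of a real number of symbols, and the first step in the proof of Lemma~\ref{lem:real}, are modeled on the random-cluster arguments of \cite{bgj}.

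Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:raptor} describes the codes. The bounds are stated in Section~\ref{sec:bounds} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:exponent} treats the error exponent, Section~\ref{sec:examples} gives an example, and Section~\ref{sec:conclusions} lists what remains open. Two lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are natural and $H_b$ is the binary entropy function. Poisson and binomial variables are written $\Po(t)$ and $\Bin(n,p)$, and $X\succeq Y$ means that $X$ stochastically dominates $Y$. A \emph{Poisson multiset} with intensity $w$ contains $\Po(w(a))$ copies of each element $a$, independently. We write w.h.p.\ for ``with probability tending to one''.

For a linear code $\cC\subseteq\F^h$ and a set $S$ of coordinates, $\cC_S$ is the subcode of words that vanish on $S$. Thus $\dim\cC_S$ dimensions remain unresolved when all coordinates outside $S$ are erased. For $0\le l\le h$ let
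\[
V_l=\binom hl(q-1)^l,\qquad x_l=1-\frac{ql}{(q-1)h}.
\]
A weight $l$, or a vector of that weight, is \emph{light} if $x_l\ge0$. There are at most $h$ light weights.

\subsection{Two Basic Lemmas}

\begin{lemma}\label{lem:compare}
Let $n$ be an integer-valued function of finite multisets over a finite set, with $n(M)-n(M+a)\in\{0,1\}$ for all $M$ and $a$. Call $a$ \emph{useful} for $M$ if this difference is $1$. Let $w,w'$ be intensities and $\gamma\ge0$. Suppose that, for every multiset, the $w$-mass of the useful elements exceeds their $w'$-mass by at most $\gamma$. Then
\[
n(M)\succeq n(M')-Y,
\]
where $M,M'$ are Poisson multisets with intensities $w,w'$, and $Y\sim\Po(\gamma)$ is independent of $M'$.
\end{lemma}
\begin{IEEEproof}
Let $M_s$ have intensity $sw+(1-s)w'$, let $Y_s\sim\Po((1-s)\gamma)$ be independent of it, and let $U_s$ be the set of elements useful for $M_s$. For every integer $j$,
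\[
\frac{d}{ds}\Pr\{n(M_s)-Y_s\ge j\}
=\Ex\big[\one\{n(M_s)-Y_s=j\}\,\big(w'(U_s)+\gamma-w(U_s)\big)\big]\ge0 .
\]
Compare $s=0$ with $s=1$.
\end{IEEEproof}

\begin{lemma}\label{lem:light}
At least a fraction $1/(qh)$ of the vectors of any subspace of $\F^h$ are light.
\end{lemma}
\begin{IEEEproof}
As in the Plotkin bound, the average weight is at most $L=(1-1/q)h$. A weight that is not light is at least $L+1/q$. By Markov's inequality, the light fraction is at least $1/(qL+1)\ge1/(qh)$.
\end{IEEEproof}

\subsection{Deficiency}

The following facts are part of the Dulmage--Mendelsohn decomposition \cite{dm}. For a multiset $M$ of nonempty subsets of a finite ground set, let
\[
\df(T)=|T|-\#\{A\in M:A\cap T\ne\emptyset\}.
\]
This function is supermodular, so it has a smallest maximizer $T_M$, which we call the \emph{critical set}. A set $F$ is \emph{saturated} if every $U\subseteq F$ meets at least $|U|$ of the members of $M$ contained in $F$.
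\begin{enumerate}
\item[(D1)] A new member lowers $\max\df$ by one if it meets $T_M$, and otherwise leaves it unchanged. This holds because meeting $T_M$ is the same as meeting every maximizer.
\item[(D2)] The complement of $T_M$ is saturated, since otherwise enlarging $T_M$ would raise $\df$. No member meets $T_M$ in exactly one point, since removing that point would give a smaller maximizer.
\item[(D3)] If $F$ is saturated and $T$ is its complement, then $T_M$ is the critical set of the nonempty traces of $M$ on $T$. Indeed, $\df(T'\cup T)\le\df(T)$ for every $T'$, so supermodularity gives $\df(T'\cap T)\ge\df(T')$.
\end{enumerate}

\section{Raptor Codes}\label{sec:raptor}

We consider the standard construction over $\F$, which is construction (i) of \cite{source}. The outer code $\cC\subseteq\F^h$ has dimension at least $k=h-r$ and weight enumerator $A_0,\dots,A_h$. The degree distribution $\Omega(x)=\sum_{d=1}^{d_{\max}}\Omega_dx^d$ is fixed, with $d_{\max}\le h$. The receiver collects $m$ independent columns of the LT generator matrix. Each column has a degree $d$ drawn from $\Omega$, a uniformly random support of size $d$, and independent uniform nonzero entries on that support.

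Let $\cK_0$ be the space of vectors in $\F^h$ orthogonal to all received columns, and put
\[
\cK=\cK_0\cap\cC,\qquad N_0=\dim\cK_0,\qquad N=\dim\cK\ge N_0-r .
\]
The failure probability of ML decoding is $\Pf=\Pr\{N\ge1\}$. Its average over an ensemble of outer codes is $\barPf$. Let $\pi_l$ be the probability that a column is orthogonal to a given vector of weight $l$. Theorem~1 of \cite{source} gives $\pi_l$ in terms of Krawtchouk polynomials and states that
\begin{equation}\label{eq:union}
\Pf\le\frac1{q-1}\sum_{l=1}^hA_l\,\pi_l^m .
\end{equation}

The support of a column lies in a given set of size $f$ with probability $\Omega^{(h)}(f)=\sum_d\Omega_d\binom fd/\binom hd$. Sampling the support with replacement produces a repetition with probability at most $\eta=\Omega''(1)/(2h)$. Hence
\begin{equation}\label{eq:approx}
\big|\Omega^{(h)}(f)-\Omega(f/h)\big|\le\eta,\qquad
\Big|\pi_l-\frac1q-\frac{q-1}q\,\Omega(x_l)\Big|\le\eta .
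\end{equation}
Finally, let
\[
b(x)=1-\Omega(x)-(1-x)\Omega'(x).
\]
Since $\Omega$ is convex on $[0,1]$, for $x,y\in[0,1]$ we have $b(x)\ge0$ and
\begin{equation}\label{eq:tangent}
1-\Omega(y)\le\Omega'(x)(1-y)+b(x).
\end{equation}

\section{Bounds on the Error Probability of Raptor Codes}\label{sec:bounds}

This section states the results that hold for every outer code. The proofs follow in Section~\ref{sec:proofs}. For $0\le l\le h$ with $\pi_l>0$, and for $\beta\ge0$, $t>0$, $\rho\in[1/q,1]$, define
\begin{align*}
\gamma_l(\beta)&=\max_{0\le f\le h-l}\big[\pi_l-\Omega^{(h)}(f)-\beta(h-l-f)\big],\\
B_l(\rho,t,\beta)&=\frac{\rho^{\,l}\,\big[1-(1-\rho)e^{-t\beta}\big]^{h-l}\,e^{t\gamma_l(\beta)(1/\rho-1)}}{\Pr\{\Po(t\pi_l)\ge m\}} .
\end{align*}
Taking $f=h-l$ shows that $\gamma_l(\beta)\ge0$.

\begin{theorem}\label{th:bound}
Let $\sigma_l=\inf_{\rho,t,\beta}\rho^{-r-1}B_l(\rho,t,\beta)$. Then $\sigma_l\le1$ and
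\begin{equation}\label{eq:new}
\Pf\le\frac1{q-1}\sum_{l\ge1,\ \pi_l>0}\sigma_l\,A_l\,\pi_l^m .
\end{equation}
\end{theorem}

The factor $\sigma_l$ depends on the outer code only through $h$ and $r$. Therefore \eqref{eq:new} also holds for an ensemble, with the expected weight enumerator. Lemma~\ref{lem:closed} gives an exponential estimate of $\sigma_l$.

The next theorem compares the LT code with a simpler channel, which reveals some intermediate symbols and then removes a Poisson number of further dimensions.

\begin{theorem}\label{th:poisson}
Let the number of received columns be $\Po(t)$. For $x\in[0,1]$, let $S$ contain each coordinate independently with probability $1-e^{-t\Omega'(x)/h}$, let $D_x=\dim\cC_S$, and let $Y_x\sim\Po(tb(x))$ be independent of $S$. Let $\phi:\mathbb Z\to(0,\infty)$ satisfy $\phi(n)\le\phi(n+1)\le q\phi(n)$ for all $n$. Then
\begin{equation}\label{eq:twosided}
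e^{-t\eta}\le\frac{\Ex\,\phi(N)}{\sup_{x\in[0,1]}\Ex\,\phi(D_x-Y_x)}\le qh^2e^{(2q-1)t\eta}.
\end{equation}
\end{theorem}

For $t=O(h)$ we have $t\eta=O(1)$, so the two sides of \eqref{eq:twosided} differ by a factor $O(h^2)$.

\begin{remark}
Suppose that $j$ uniformly random parity checks are added to $\cC$. Given $N\ge1$, decoding then fails with probability between $\min\{1,q^{N-1-j}\}$ and $\min\{1,q^{N-j}\}$. With $\phi(n)=\min\{1,q^{n-j}\}$, Theorem~\ref{th:poisson} therefore determines $\barPf+q^{-j}$ for this outer code up to a factor $O(h^2)$.
\end{remark}

For a sequence of outer codes, let $\mathsf D_h(a)=h^{-1}\Ex\dim\cC_S$, where each coordinate is left out of $S$ independently with probability $e^{-a}$. These functions are bounded, nonincreasing and $1$-Lipschitz, so they always converge along a subsequence.

\begin{theorem}\label{th:threshold}
Suppose that $\mathsf D_h\to\mathsf D$ pointwise and $m/h\to\mu>0$. Let
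\[
\mathsf n(\mu)=\max_{x\in[0,1]}\big[\mathsf D(\mu\Omega'(x))-\mu\,b(x)\big],\qquad
\mu^\star=\inf\{\mu:\mathsf n(\mu)=0\}.
\]
For every $\zeta>0$, the probability that $|N/h-\mathsf n(\mu)|>\zeta$ is exponentially small in $h$. If $\mu<\mu^\star$, then $\Pf\to1$. If $\mu>\mu^\star$, then for every $\xi\in(0,1)$, up to an exponentially small additive term,
\begin{equation}\label{eq:floor}
\Pf\le\frac1{q-1}\sum_{l\ge1,\ \pi_l>1-\xi}A_l\,\pi_l^m .
\end{equation}
\end{theorem}

The sum in \eqref{eq:floor} is the error floor. By \eqref{eq:approx}, it vanishes for small $\xi$ and large $h$ if the minimum distance grows linearly and either $q>2$ or $\Omega$ contains an odd degree. In that case $\mu^\star$ is the exact ML threshold. For $\cC=\F^h$, the limit $\mathsf n(\mu)$ is the known rank formula \cite{rank}.

\section{Derivation of the Bounds}\label{sec:proofs}

All three proofs use Lemma~\ref{lem:compare} conditionally on a given codeword lying in $\cK$.

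\begin{lemma}\label{lem:planted}
Let the number of columns be $\Po(t)$ and let $\vv\in\cC$ have weight $l\ge0$. Let $\beta\ge0$ and $\gamma\ge\gamma_l(\beta)$. Let $S$ contain each coordinate outside the support of $\vv$ independently with probability $1-e^{-t\beta}$, and let $Y\sim\Po(t\gamma)$ be independent of $S$. Then, conditionally on $\vv\in\cK$, we have $N\succeq\dim\cC_S-Y$.
\end{lemma}
\begin{IEEEproof}
Consider multisets $M$ of vectors orthogonal to $\vv$, and let $n(M)$ be the dimension of the subcode of $\cC$ orthogonal to $M$. Conditionally on $\vv\in\cK$, the columns form a Poisson multiset of such vectors, with an intensity $w$ of total mass $t\pi_l$. Let $w'$ give mass $t\beta$ to each unit vector outside the support of $\vv$.

Fix $M$, and let $F$ be the set of coordinates on which the whole subcode vanishes. The subcode contains $\vv$, so $F$ avoids the support of $\vv$. Put $f=|F|$. The useful unit vectors have $w'$-mass $t\beta(h-l-f)$. Columns supported in $F$ are orthogonal to $\vv$ and are not useful, so the useful columns have $w$-mass at most $t(\pi_l-\Omega^{(h)}(f))$. The difference is at most $t\gamma$, and Lemma~\ref{lem:compare} applies.
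\end{IEEEproof}

For a light weight $l$ we have $1-l/h-x_l=(1-x_l)/q$. Hence \eqref{eq:approx} and \eqref{eq:tangent}, with $x=x_l$, give
\begin{equation}\label{eq:gamma}
\gamma_l\big(\Omega'(x_l)/h\big)\le b(x_l)/q+2\eta .
\end{equation}

\subsection{Proof of Theorem~\ref{th:bound}}

Letting $\rho=1$ and $t\to\infty$ shows that $\sigma_l\le1$. Fix a vector $\vv$ of weight $l$. Conditionally on $\vv\in\cK_0$, the columns are independent and identically distributed, and the mean of $\rho^{N_0}$ is nondecreasing in their number. Its value for $m$ columns is therefore at most its value for $\Po(t\pi_l)$ columns, divided by $\Pr\{\Po(t\pi_l)\ge m\}$. Apply Lemma~\ref{lem:planted} to the code $\F^h$, for which $\dim\cC_S=l+\Bin(h-l,e^{-t\beta})$. This yields
\begin{equation}\label{eq:cond}
\Ex\big[\rho^{N_0}\,\big|\,\vv\in\cK_0\big]\le B_l(\rho,t,\beta),\qquad 0\le l\le h .
\end{equation}
Next,
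\[
\one\{N\ge1\}=\sum_{\vv\in\cK\setminus\{\mathbf 0\}}\frac1{q^N-1}.
\]
For $N\ge1$ and every $\rho\in[1/q,1]$,
\[
\frac{q-1}{q^N-1}\le q^{1-N}\le\rho^{N-1}\le\rho^{N_0-r-1}.
\]
Take expectations, and use \eqref{eq:cond} with separate parameters for each $\vv$. \hfill$\blacksquare$

\begin{remark}
The proof uses the nonzero entries of the columns only through the probability that a column is orthogonal to $\vv$. It therefore strengthens the bound for $0/1$ LT codes \cite[Theorem~3]{source} in the same way.
\end{remark}

\subsection{Proof of Theorem~\ref{th:poisson}}

Apply Lemma~\ref{lem:planted} with $\vv=\mathbf 0$, $\beta=\Omega'(x)/h$ and $\gamma=b(x)+\eta$. This choice is allowed by \eqref{eq:approx} and \eqref{eq:tangent}. With an independent $Y''\sim\Po(t\eta)$ we obtain
\begin{equation}\label{eq:dom}
N\succeq D_x-Y_x-Y''.
\end{equation}
Since $\Pr\{Y''=0\}=e^{-t\eta}$, the lower bound follows.

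For the upper bound let $\psi(n)=q^{-n}\phi(n)$. This function is nonincreasing and satisfies $\psi(n-1)\le q\psi(n)$. By Lemma~\ref{lem:light},
\begin{equation}\label{eq:sumlight}
\Ex\,\phi(N)\le qh\sum_{\text{light }\vv\in\cC}\Ex\big[\one\{\vv\in\cK\}\psi(N)\big].
\end{equation}
Fix a light $\vv$ of weight $l$, and take $S$, $D_x$, $Y_x$ with $x=x_l$. By \eqref{eq:approx},
\[
\Pr\{\vv\in\cK\}=e^{-t(1-\pi_l)}
\le e^{t\eta}\,e^{-t\Omega'(x)l/h}\,e^{-t(1-1/q)b(x)}
=e^{t\eta}\Pr\{\vv\in\cC_S\}\,\Ex\,q^{-Y_x}.
\]
By Lemma~\ref{lem:planted} and \eqref{eq:gamma}, with an independent $Y'\sim\Po(tb(x)/q)$,
\[
\Ex[\psi(N)\mid\vv\in\cK]\le e^{2(q-1)t\eta}\,\Ex[\psi(D_x-Y')\mid\vv\in\cC_S].
\]
Tilting the law of $Y_x$ by $q^{-Y_x}$ gives the law of $Y'$. Multiplying the last two bounds therefore gives
\[
\Ex\big[\one\{\vv\in\cK\}\psi(N)\big]\le e^{(2q-1)t\eta}\,\Ex\big[\one\{\vv\in\cC_S\}\,q^{-D_x}\phi(D_x-Y_x)\big].
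\]
The code $\cC_S$ has $q^{D_x}$ words. Hence each light weight contributes at most $e^{(2q-1)t\eta}\Ex\,\phi(D_x-Y_x)$ to the sum in \eqref{eq:sumlight}. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:threshold}}

First let the number of columns be $\Po(\mu h)$. Changing the membership of one coordinate in $S$ changes $D_x$ by at most one, and $\mathsf D_h\to\mathsf D$ uniformly on bounded intervals. By the bounded differences inequality and Poisson tail bounds, $(D_x-Y_x)/h$ concentrates at $\mathsf D(\mu\Omega'(x))-\mu b(x)$, with exponentially small deviation probabilities, uniformly in $x$.

The lower tail of $N$ is now bounded by \eqref{eq:dom}. The upper tail is bounded by \eqref{eq:twosided} with $\phi(n)=\min\{1,q^{n-j}\}$ and $j=\lceil(\mathsf n(\mu)+\zeta)h\rceil$. The same estimates hold for $m$ columns, because the Poisson count concentrates and each column changes $N$ by at most one.

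The function $\mathsf n$ is nonincreasing, and it is nonnegative because $b(1)=0$. For $\mu<\mu^\star$ it is positive, so $\Pf\to1$. For $\mu>\mu^\star$, choose $\mu'\in(\mu^\star,\mu)$. Except with exponentially small probability, at most $q^{\zeta h}$ codewords survive the first $\lfloor\mu'h\rfloor$ columns. Each survivor with $\pi_l\le1-\xi$ is orthogonal to the remaining columns with probability at most $(1-\xi)^{(\mu-\mu')h-o(h)}$. For small $\zeta$, these words contribute an exponentially small term. The other words are bounded as in \eqref{eq:union}. \hfill$\blacksquare$

\section{Error Exponent Analysis}\label{sec:exponent}

Let $k/h\to R\in(0,1)$ and $m/k\to1+\epsilon$, and put $\mu=R(1+\epsilon)$ and $\nu=1-R$. For $x\in[0,1]$ and a real number $Q\ge1$, let
\[
u=1-x,\qquad z=x+\frac uQ,\qquad p=p(x,Q)=\Omega(x)+\frac{1-\Omega(x)}Q,
\]
and define
\begin{equation}\label{eq:Phi}
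\Phi(x,Q)=-z\ln z+(1-z)\ln\frac Qu+\mu\ln p,\qquad W(x,Q)=\Phi(x,Q)-\nu\ln Q,
\end{equation}
with $\Phi(1,Q)=0$ by continuity. For $\bar Q>1$ set
\[
\Psi_{\bar Q}=\max_{x\in[0,1]}\ \min_{1\le Q\le\bar Q}W(x,Q),\qquad
\Psi_\infty=\sup_{x\in[0,1]}\ \inf_{Q\ge1}W(x,Q).
\]

In the uniform parity-check ensemble, $\cC$ is the kernel of a uniformly random $r\times h$ matrix, and the expected weight enumerator is $V_lq^{-r}$ for $l\ge1$. For a light weight $l$, the corresponding term of \eqref{eq:union} is then $e^{hW(x_l,q)+o(h)}$. Thus the exponent bound of \cite[Theorem~6]{source} corresponds to fixing $Q=q$.\footnote{We read $\varrho_\omega$ in that theorem as the limit of $\pi_l$, as its proof does. The formula printed there is the complementary probability for $q=2$.}

\subsection{Main Results}

\begin{theorem}\label{th:exponent}
Let $\epsilon>0$.
\begin{enumerate}
\item[(a)] For the uniform parity-check ensemble, the error exponent exists and equals
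\[
E(\epsilon)=\lim_{k\to\infty}-\frac1k\log_2\barPf=-\frac{\Psi_q}{R\ln2}.
\]
\item[(b)] For every sequence of outer codes of rate $R$, we have $\liminf h^{-1}\ln\Pf\ge\Psi_\infty$.
\item[(c)] If $A_l\le V_l\,q^{-r}e^{o(h)}$ uniformly in $l\ge1$, then $\limsup h^{-1}\ln\Pf\le\Psi_q$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) are the analogues of the sphere-packing and random-coding bounds. By Markov's inequality, the hypothesis of (c) holds for almost all codes in the ensemble. To compare the two bounds, let
\[
\Delta(x)=\partial_Q\Phi(x,1)=u(1-\ln u)-\mu\big(1-\Omega(x)\big),
\]
and define $\epsilon^\star$ by
\begin{equation}\label{eq:epsstar}
1+\epsilon^\star=\frac1R\max_{0\le x<1}\frac{(1-x)\big(1-\ln(1-x)\big)-(1-R)}{1-\Omega(x)}.
\end{equation}
Thus $\epsilon>\epsilon^\star$ if and only if $\max_x\Delta(x)<\nu$. Evaluating \eqref{eq:epsstar} at and near $x=0$ shows that $\epsilon^\star\ge0$, with strict inequality whenever $\Omega_1>0$.

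\begin{corollary}\label{cor:threshold}
If $\epsilon<\epsilon^\star$, then $\Pf\to1$ for every sequence of outer codes of rate $R$. If $\epsilon>\epsilon^\star$, then $\Psi_q<0$. Moreover, if $\epsilon^\star>0$, there is an $\epsilon_1>\epsilon^\star$ such that
\[
\Psi_\infty=\Psi_q<0<\max_xW(x,q)\qquad\text{for }\epsilon^\star<\epsilon<\epsilon_1 .
\]
\end{corollary}

On this interval the union bound \eqref{eq:union} for the ensemble grows exponentially. Nevertheless, almost every code in the ensemble has the positive exponent $E(\epsilon)$, and no outer code has a larger one. The value \eqref{eq:epsstar} itself is the one that the rank formula \cite{rank} gives for the LT matrix.

\subsection{The Upper Bound}

\begin{lemma}\label{lem:closed}
Let $m=O(h)$, and evaluate \eqref{eq:Phi} with $\mu=m/h$ and $\nu=r/h$. Uniformly over light $l$ and $Q\in[1,q]$,
\begin{equation}\label{eq:closed}
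V_l\,\pi_l^m\,\inf_{t,\beta}B_l(Q/q,t,\beta)\le e^{h\Phi(x_l,Q)+O(\ln h)}.
\end{equation}
Consequently $\sigma_l\le e^{-h\Gamma(x_l)+O(\ln h)}$ for light $l$, where $\Gamma(x)=W(x,q)-\min_{1\le Q\le q}W(x,Q)\ge0$.
\end{lemma}
\begin{IEEEproof}
Put $x=x_l$, $\omega=l/h=(1-1/q)u$ and $\rho=Q/q$. Choose $t=m/p$ and $\beta=\Omega'(x)/h$, and let $a=t\beta$. Since $t\le qm$, we have $t\eta=O(1)$. By Stirling's formula,
\[
\frac{\pi_l^m}{\Pr\{\Po(t\pi_l)\ge m\}}\le\frac{m!\,e^{t\pi_l}}{t^m}=p^m\,e^{t(\pi_l-p)+O(\ln h)}.
\]
By \eqref{eq:approx} and \eqref{eq:gamma},
\[
t(\pi_l-p)+t\gamma_l(\beta)(1/\rho-1)\le-hau\,(1/Q-1/q)+O(1).
\]
The left side of \eqref{eq:closed} is therefore at most $p^me^{hJ(a)+O(\ln h)}$, where
\[
J(a)=\omega\ln\frac Qu+(1-\omega)\ln\frac{1-(1-\rho)e^{-a}}{1-\omega}-au\Big(\frac1Q-\frac1q\Big).
\]
For $u=0$ we have $J\le0$, as required. For $u>0$, the function $J$ is concave and is stationary at $e^{-a}=u/(Qz)$. There $1-(1-\rho)e^{-a}=(1-\omega)/z$, so $J=-z\ln z+(1-z)\ln(Q/u)$. This proves \eqref{eq:closed}. The estimate of $\sigma_l$ follows because $V_l\pi_l^m=e^{h\Phi(x_l,q)+O(\ln h)}$.
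\end{IEEEproof}

For an outer code ensemble with any spectral shape, Theorem~\ref{th:bound} thus lowers the exponent of each light term in \cite[Theorem~6]{source} by $\Gamma(x_l)$ nats per intermediate symbol.

\subsection{The Lower Bound}

\begin{prop}\label{prop:lower}
Let $m/h\to\mu$, let $\nu\in(0,1)$ satisfy $\mu+\nu>1$, and let $\bar Q>1$ be real. Then
\[
\liminf_{h\to\infty}\frac1h\ln\Ex\min\{1,\bar Q^{\,N_0-\nu h}\}\ge\Psi_{\bar Q}.
\]
\end{prop}

The proof has two steps. An optimal pair $(x,Q)$ satisfies a global stability condition (Lemma~\ref{lem:saddle}), and every stable pair describes an event of the predicted probability (Lemma~\ref{lem:real}). For $0<x<1$ and $Q\ge1$ put
\[
\lambda=\ln\frac{Qz}u,\qquad c=\frac\mu p .
\]
Differentiating \eqref{eq:Phi} gives
\begin{equation}\label{eq:deriv}
\partial_x\Phi=\Big(1-\frac1Q\Big)\big(c\,\Omega'(x)-\lambda\big),\qquad
\nu_*:=Q\,\partial_Q\Phi=u-\frac{c(1-\Omega(x))-u\lambda}Q .
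\end{equation}
Let $\kappa=\mu+\nu_*-1$ and $\Theta=\Phi(x,Q)-\nu_*\ln Q$. Define a continuous function $\Omega_*$ on $[0,1]$ by $\Omega_*(x)=\Omega(x)$ and
\begin{equation}\label{eq:star}
c\,\Omega_*'(y)=
\begin{cases}
-\ln(1-y/z), & 0\le y\le x,\\[1mm]
\lambda+Q\ln\dfrac u{1-y}, & x\le y<1 .
\end{cases}
\end{equation}
Both expressions equal $\lambda$ at $y=x$.

\begin{lemma}\label{lem:saddle}
Let $0<x<1$, $Q\ge1$ and $c\,\Omega'(x)\ge\lambda$.
\begin{enumerate}
\item[(i)] If $\kappa\le0$, then $\Phi(x,Q)\le(1-\mu)\ln Q$.
\item[(ii)] If $\kappa>0$, then $\Phi(x,Q')-\nu_*\ln Q'>\Theta$ for all $Q'\ge1$ with $Q'\ne Q$.
\item[(iii)] If $\kappa>0$, $Q>1$, and $\Omega\ge\Omega_*$ at some point other than $x$, then there is a $y\in(0,1)$ with $\Phi(y,Q')-\nu_*\ln Q'>\Theta$ for all $Q'\ge1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:real}
Let $0<x<1$ and $Q>1$, and suppose that $\Omega(y)<\Omega_*(y)$ for all $y\in[0,1]\setminus\{x\}$. Then
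\[
\Pr\{N_0\ge\nu_*h-o(h)\}\ge e^{h\Theta-o(h)}.
\]
\end{lemma}

These lemmas are proved in Appendices~\ref{app:saddle} and~\ref{app:real}. We also use the elementary inequality $e^{-a}+ua\ge u(1-\ln u)$. Together with Theorem~\ref{th:threshold} for $\cC=\F^h$, it shows that
\begin{equation}\label{eq:typical}
N_0\ge h\max_x\Delta(x)-o(h)\qquad\text{w.h.p.}
\end{equation}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:lower}]
Since $N_0\ge\max\{0,h-m\}$, we may assume that
\begin{equation}\label{eq:nontrivial}
\Psi_{\bar Q}>\max\{-\nu,\ 1-\mu-\nu\}\ln\bar Q .
\end{equation}
The two quantities on the right are the values of $\min_QW$ at $x=1$ and $x=0$. Hence a maximizer $x$ lies in $(0,1)$.

Take $y_j\uparrow x$ and minimizers $Q_j$ of $W(y_j,\cdot)$ on $[1,\bar Q]$, with $Q_j\to Q$ along a subsequence. Then $Q$ minimizes $W(x,\cdot)$. The inequalities $W(y_j,Q_j)\le\Psi_{\bar Q}\le W(x,Q_j)$ give $\partial_xW(x,Q)\ge0$.

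If $Q=1$, then $\Psi_{\bar Q}=0$ and $\Delta(x)\ge\nu$, and the claim follows from \eqref{eq:typical}. Let $Q>1$. By \eqref{eq:deriv} we have $c\,\Omega'(x)\ge\lambda$. Minimality of $Q$ leaves two cases: $\nu_*=\nu$, or $Q=\bar Q$ and $\nu_*\le\nu$. In the first case $\kappa>0$ by hypothesis. In the second, $\kappa>0$ by Lemma~\ref{lem:saddle}(i) and \eqref{eq:nontrivial}.

In both cases $(\nu-\nu_*)\ln Q'\le(\nu-\nu_*)\ln Q$ for $Q'\le\bar Q$. A point $y$ as in Lemma~\ref{lem:saddle}(iii) would therefore satisfy $\min_{Q'}W(y,Q')>W(x,Q)$, contrary to the choice of $x$. So $\Omega<\Omega_*$ away from $x$. By Lemma~\ref{lem:real}, the limit inferior is at least
\[
\Theta-(\nu-\nu_*)\ln\bar Q=W(x,Q)=\Psi_{\bar Q}.
\]
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:exponent}}

\emph{Upper bounds.} We symmetrize as in \cite{shulman}. The law of $\cK_0$ is invariant under permutations and nonzero scalings of the coordinates, so we may apply a uniformly random map of this kind to $\cC$. Each vector of weight $l$ is then a codeword with probability $A_l/V_l$. A union bound conditional on $\cK_0$ shows that the failure probability in (a) and (c) is at most $e^{o(h)}\Ex\min\{1,q^{N_0-r}\}$.

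For every $Q\in[1,q]$ we have $\min\{1,q^{N_0-r}\}\le Q^{N_0-r}$. Lemma~\ref{lem:light}, \eqref{eq:cond} and \eqref{eq:closed} give
\[
\Ex\min\{1,q^{N_0-r}\}\le qh\sum_{\text{light }l}\ \min_{1\le Q\le q}Q^{-r}\,V_l\,\pi_l^m\inf_{t,\beta}B_l(Q/q,t,\beta)\le e^{h\Psi_q+o(h)}.
\]

\emph{Lower bound in (a).} With probability at least $1/2$ the parity-check matrix has full rank, and then $\cC$ is a uniformly random subspace of dimension $k$.\footnote{The proof therefore also covers the convention of \cite{source}, in which the overhead is counted from the actual dimension of each code.} Given $N_0\ge1$, we may equivalently fix $\cC$ and draw a basis of $\cK_0$ one vector at a time. If $N_0>r$, decoding fails. Otherwise, unless it has already failed, the last basis vector lies in the span of $\cC$ and the previous ones with probability
\[
\frac{q^{k+N_0-1}-q^{N_0-1}}{q^h-q^{N_0-1}}\ge\frac12\,q^{N_0-1-r}.
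\]
Hence
\[
\barPf\ge\frac1{4q}\,\Ex\big[\one\{N_0\ge1\}\min\{1,q^{N_0-r}\}\big].
\]
By Theorem~\ref{th:threshold}, $N_0\ge1$ w.h.p., since $\mathsf n(\mu)\ge e^{-\mu\Omega'(1)}$ for $\cC=\F^h$. The minimum is smallest at $N_0=0$, so removing the indicator changes the expectation by at most a factor $2$. Now apply Proposition~\ref{prop:lower} with $\bar Q=q$.

\emph{Part (b).} We indicate the dependence of $\Psi_\infty$ on $\nu$, with $\mu$ held fixed. Decoding fails whenever $N_0>r$, so for small $\zeta>0$,
\[
\Ex\min\{1,\bar Q^{\,N_0-(\nu+\zeta)h}\}\le\Pf+\bar Q^{-\zeta h+o(h)}.
\]
Proposition~\ref{prop:lower} with $\bar Q$ large gives $\liminf h^{-1}\ln\Pf\ge\Psi_\infty(\nu+\zeta)$.

It remains to let $\zeta\downarrow0$. Only points $x\in(0,1)$ can contribute to $\Psi_\infty$. The function $\Phi(x,Q)-u\ln Q$ extends continuously to $(x,1/Q)\in(0,1)\times[0,1]$. Replacing $(x,\nu)$ by $(x-\zeta,\nu+\zeta)$ preserves $u-\nu$, and so changes $W$ by an amount that tends to zero uniformly in $Q$. Thus $\liminf_{\zeta\downarrow0}\Psi_\infty(\nu+\zeta)\ge\Psi_\infty(\nu)$. \hfill$\blacksquare$

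\subsection{Proof of Corollary~\ref{cor:threshold}}

If $\epsilon<\epsilon^\star$, then $\max\Delta>\nu$, and \eqref{eq:typical} gives $N_0>r$ w.h.p. If $\epsilon>\epsilon^\star$, then $W(x,1)=0$ and $\partial_QW(x,1)<0$ for every $x$. By continuity and compactness, $\Psi_q<0$.

Now let $\epsilon=\epsilon^\star>0$, so that $\max\Delta=\nu$. Every maximizer $x$ of $\Delta$ is interior, because $\Delta(0)=1-\mu<\nu$ and $\Delta(1)=0$. With $Q=1$ it satisfies $c\,\Omega'(x)=\lambda$, $\nu_*=\nu$ and $\kappa=R\epsilon^\star>0$. Lemma~\ref{lem:saddle}(ii) gives
\begin{equation}\label{eq:strict}
W(x,Q')>0\qquad\text{for all }Q'>1 .
\end{equation}
Hence $\Psi_q=0$ at $\epsilon^\star$, and $\max_xW(x,q)>0$ for $\epsilon$ near $\epsilon^\star$.

Suppose that, along some sequence $\epsilon\downarrow\epsilon^\star$, the value $\Psi_q$ is attained at pairs with $Q=q$. A limit point $x$ then satisfies $\min_{Q\le q}W(x,Q)=W(x,q)=0$ at $\epsilon^\star$. So $Q=1$ is also a minimizer and $\Delta(x)\ge\nu$, which contradicts \eqref{eq:strict}.

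For $\epsilon$ slightly above $\epsilon^\star$, every optimal pair thus has $Q<q$. This excludes $x\in\{0,1\}$, and $\Psi_q<0$ excludes $Q=1$. The pair selected in the proof of Proposition~\ref{prop:lower} therefore has $\nu_*=\nu$. By Lemma~\ref{lem:saddle}(ii), its $Q$ minimizes $W(x,\cdot)$ over all $Q'\ge1$. Hence $\Psi_\infty=\Psi_q$. \hfill$\blacksquare$

\section{Example of Application}\label{sec:examples}

The numerical examples of \cite{source} use the degree distribution of the R10 Raptor code,
\[
\Omega(x)=0.0098x+0.4590x^2+0.2110x^3+0.1134x^4+0.1113x^{10}+0.0799x^{11}+0.0156x^{40}.
\]
Since $\Omega_1>0$, all of Corollary~\ref{cor:threshold} applies, at every outer rate. Table~\ref{tab} compares the threshold bounds reported in \cite{source} for $q=2$ with a numerical evaluation of \eqref{eq:epsstar}. The maximum in \eqref{eq:epsstar} is attained near $x=0.05$, $0.08$ and $0.11$, respectively. At $R=0.98$ the threshold overhead is about one hundredth of the earlier bound.

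\begin{table}[h]
\centering
\caption{ML threshold overhead with a uniform parity-check outer code}\label{tab}
\begin{tabular}{ccc}
\hline
Outer rate $R$ & Upper bound in \cite{source} & Exact threshold $\epsilon^\star$ (rounded)\\
\hline
$0.90$ & $5\times10^{-4}$ & $2.5\times10^{-4}$\\
$0.95$ & $1.33\times10^{-2}$ & $3.7\times10^{-4}$\\
$0.98$ & $6\times10^{-2}$ & $5.2\times10^{-4}$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:conclusions}

Correcting the overcounting in the union bound gives a stronger finite-length bound and the exact ML threshold for arbitrary outer codes. For the uniform parity-check ensemble it gives the exact error exponent at every positive overhead.

Three questions remain. The first is the exponent of an arbitrary outer code when the number of received symbols is fixed: Theorem~\ref{th:poisson} assumes a Poisson number and does not resolve probabilities below $q^{-j}$. The second is the best achievable exponent at overheads where $\Psi_\infty<\Psi_q$. The third is the extension of the exact results to the multi-edge type and $0/1$ constructions of \cite{source}.

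\appendices

\section{Proof of Lemma~\ref{lem:saddle}}\label{app:saddle}

For $0<y<1$, $Q'\ge1$ and $a>0$,
\begin{equation}\label{eq:var}
\Phi(y,Q')\ge H_b(y)+(1-y)\ln Q'+y\ln(1-e^{-a})-\frac{a(1-y)}{Q'}+\mu\ln p(y,Q').
\end{equation}
Indeed, the right side is concave in $a$ and is stationary at $e^a=1+Q'y/(1-y)$, where equality holds. At $(y,Q')=(x,Q)$ this point is $a=\lambda$.

Let $b_*(y)=1-\Omega_*(y)-(1-y)\Omega_*'(y)$. For $c_1,c_2>0$ define
\begin{align*}
I_y(c_1)&=y\ln\big(1-e^{-c_1\Omega_*'(y)}\big)+c_1\Omega_*(y)-(y+\kappa)\ln c_1,\\
G_y(c_2)&=c_2\,b_*(y)-(1-y-\nu_*)\ln c_2,\\
\Sigma(y;c_1,c_2)&=H_b(y)+\mu\ln\mu-\mu+I_y(c_1)+G_y(c_2).
\end{align*}
Given $Q'\ge1$, take $c_1=\mu/p(y,Q')$ and $c_2=c_1/Q'$. Then $c_1\ge c_2$ and $\mu=c_1\Omega(y)+c_2(1-\Omega(y))$. If $\Omega(y)\ge\Omega_*(y)$, inequality \eqref{eq:var} with $a=c_1\Omega_*'(y)$ gives
\begin{equation}\label{eq:Sigma}
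\Phi(y,Q')-\nu_*\ln Q'\ge\Sigma(y;c_1,c_2).
\end{equation}
Equality holds at $(x,Q)$, so $\Theta=\Sigma(x;c,c/Q)$. We need three properties of $\Sigma$.

\emph{1) If $\kappa>0$ and $0<y\le x$, then $c$ is the unique minimizer of $I_y$.} With $g(a)=a/(e^a-1)$,
\[
c_1I_y'(c_1)=y\,g\big(c_1\Omega_*'(y)\big)+c_1\Omega_*(y)-y-\kappa .
\]
At $c_1=c$ this equals $(z-y)c\,\Omega_*'(y)+c\,\Omega_*(y)-y-\kappa$. By \eqref{eq:star} the last expression is constant in $y$, and by \eqref{eq:deriv} it vanishes at $y=x$. In particular $c\,\Omega_*(0)=\kappa$, whatever the sign of $\kappa$. The function $c_1I_y'(c_1)$ is convex and tends to $-\kappa$ as $c_1\to0$. For $\kappa>0$ it is therefore negative below $c$ and positive above $c$.

\emph{2) If $x\le y<1$ and $b_*(y)\ge0$, then $c/Q$ minimizes $G_y$.} This follows from the identity $c\,b_*(y)=Q(1-y-\nu_*)$. The identity holds at $y=x$ by \eqref{eq:deriv}, and both sides have derivative $-Q$. The condition $b_*(y)\ge0$ holds at $y=x$, because $c\,\Omega'(x)\ge\lambda$ implies $b_*(x)\ge b(x)$.

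\emph{3) Monotonicity in $y$.} Differentiation gives
\[
\partial_y\Sigma=\ln\xi+c_2(1-y)\,\Omega_*''(y)\Big(\frac1\xi-1\Big),\qquad
\xi=\frac{c_2(1-y)\big(e^{c_1\Omega_*'(y)}-1\big)}{c_1y}.
\]
For $y<x$ and $c_1=c$, we have
\[
\xi=\frac{c_2(1-y)}{c(z-y)}=c_2(1-y)\Omega_*''(y),\qquad\partial_y\Sigma=\ln\xi+1-\xi\le0 .
\]
So $\Sigma(y;c,c_2)$ is nonincreasing on $(0,x]$. It is strictly decreasing if $Q>1$, since then $z<1$ and $\xi$ is strictly monotone.

For $y>x$ and $c_2=c/Q$, we have
\[
c_2(1-y)\Omega_*''(y)=1,\qquad\partial_y\Sigma=\ln\xi+1/\xi-1\ge0 .
\]
So $\Sigma(y;c_1,c/Q)$ is nondecreasing on $[x,1)$. It is strictly increasing if $c_1=c$ and $Q>1$, since then $\xi$ is analytic and unbounded on $(x,1)$.

\emph{Proof of (i).} By 2) and 3), and because $c\,\Omega_*(0)=\kappa\le0$ and $1/Q\le p\le1$,
\[
\Theta\le\Sigma(x;c,\mu)\le\lim_{y\downarrow0}\Sigma(y;c,\mu)=\kappa\,(1-p+\ln p)\le-\kappa\ln Q .
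\]
Add $\nu_*\ln Q$ to both sides.

\emph{Proof of (ii).} Take $y=x$ in \eqref{eq:Sigma}. If $Q'\ne Q$, then $c_1\ne c$, and 1) and 2) give $\Sigma(x;c_1,c_2)>\Theta$.

\emph{Proof of (iii).} Suppose first that $\Omega(y)\ge\Omega_*(y)$ for some $y<x$. Then $y>0$, since $\Omega_*(0)>0=\Omega(0)$. By 1), 3) and 2),
\[
\Sigma(y;c_1,c_2)\ge\Sigma(y;c,c_2)>\Sigma(x;c,c_2)\ge\Theta .
\]
Otherwise, choose $y>x$ maximizing $\Omega-\Omega_*$ on $[x,1]$. Since $\Omega_*'$ tends to infinity at $1$, we have $y<1$. Hence $\Omega'(y)=\Omega_*'(y)$, and $b_*(y)\ge b(y)\ge0$. By 2), 3) and 1),
\[
\Sigma(y;c_1,c_2)\ge\Sigma(y;c_1,c/Q)\ge\Sigma(x;c_1,c/Q)\ge\Theta .
\]
The second inequality is strict if $c_1=c$, and the third is strict otherwise. In both cases \eqref{eq:Sigma} completes the proof. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:real}}\label{app:real}

We first locate the critical set of a typical Poisson multiset. The value of the maximum deficiency is known from \cite{bls}; we give a short proof that also yields the size of the set.

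\begin{lemma}\label{lem:typical}
Consider a Poisson multiset of nonempty subsets of an $n$-element set. Suppose that, for each $d\le d_{\max}$, the subsets of size $d$ have equal intensities with sum $n(\Lambda_d+o(1))$, and that larger subsets do not occur. Put $\Lambda(y)=\sum_d\Lambda_dy^d$ and
\begin{align*}
b_\Lambda(y)&=\Lambda(1)-\Lambda(y)-(1-y)\Lambda'(y),\\
\Delta_\Lambda(y)&=(1-y)\big(1-\ln(1-y)\big)+\Lambda(y)-\Lambda(1).
\end{align*}
If $\Delta_\Lambda$ has a unique maximizer $y_0$ on $[0,1]$, then w.h.p.\ the critical set has size $(1-y_0)n+o(n)$ and meets $nb_\Lambda(y_0)+o(n)$ members.
\end{lemma}
\begin{IEEEproof}
Let $L(f)$ be the total intensity of the subsets of a given $f$-element set, regarded as a polynomial in $f$. Its increments $\beta_f=L(f+1)-L(f)$ are nondecreasing in the integer $f\ge0$, and $\beta_f=\Lambda'(f/n)+o(1)$ uniformly for $f\le n$.

By (D1), Lemma~\ref{lem:compare} applies to $\max\df$. If the critical set has $n-f'$ points, the useful subsets have mass $L(n)-L(f')$. Compare with singletons of intensity $\beta_{f_0}$ each, where $f_0=\lfloor y_0n\rfloor$. By convexity of $L$ we may take $\gamma=L(n)-L(f_0)-\beta_{f_0}(n-f_0)$. For singletons, $\max\df$ is the number of uncovered points. Hence, w.h.p.,
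\begin{equation}\label{eq:deflower}
\max\df\ge n\big(e^{-\Lambda'(y_0)}-b_\Lambda(y_0)\big)-o(n)\ge n\Delta_\Lambda(y_0)-o(n).
\end{equation}

Next fix a set $F$ of size $f$. Apply Lemma~\ref{lem:compare} inside $F$, with singletons of intensity $\beta_f$ and $\gamma=0$. This shows that $F$ is saturated with probability at most $(1-e^{-\beta_f})^f$. Independently, no member has exactly one point outside $F$ with probability $e^{-(n-f)\beta_f}$. The number of members with at least two points outside $F$ is an independent Poisson variable $Z_f$ with mean $nb_\Lambda(f/n)+o(n)$.

By (D2) and a union bound over $F$, the probability that the critical set has size $n-f$ and meets $j$ members is at most
\[
\Pr\{\Bin(n,1-e^{-\beta_f})=f\}\,\Pr\{Z_f=j\}.
\]
So w.h.p.\ the ratio $y=f/n$ satisfies $1-y=e^{-\Lambda'(y)}+o(1)$, and $j=nb_\Lambda(y)+o(n)$. Then $\max\df=n-f-j=n\Delta_\Lambda(y)+o(n)$. Together with \eqref{eq:deflower}, this forces $y\to y_0$.
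\end{IEEEproof}

We now prove Lemma~\ref{lem:real}. Its hypothesis implies that $\Omega$ and $\Omega_*$ are tangent at $x$. Hence $c\,\Omega'(x)=\lambda$, and by \eqref{eq:deriv},
\[
u-\nu_*=c\,b(x)/Q,\qquad x+\kappa=c\,\Omega(x)+(z-x)\lambda .
\]
Let $M$ be the multiset of supports of $\Po(ch)$ columns. A vector supported in a set $T$ is orthogonal to every column whose support misses $T$, so $N_0\ge\df(T)$ for all $T$. We construct an event on which a prescribed set $F$ of size about $xh$ is saturated and its complement is nearly critical.

\emph{Step 1: members contained in $F$.} Keep only the members of $M$ contained in a fixed set of size $n=\lfloor zh\rfloor$. Lemma~\ref{lem:typical} concerns this multiset with $\Lambda(y)=c\,\Omega(zy)/z$. We have
\[
\frac d{ds}\,z\Delta_\Lambda(s/z)=c\,\Omega'(s)+\ln(1-s/z).
\]
The quantity $-\ln(1-s/z)$ equals $c\,\Omega_*'(s)$ for $s\le x$. It is at least $c\,\Omega_*'(s)$ for $x<s<z$, by Bernoulli's inequality $1-Q\delta\le(1-\delta)^Q$ with $\delta=(s-x)/u$. Therefore
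\[
z\big[\Delta_\Lambda(s/z)-\Delta_\Lambda(x/z)\big]\le c\big[\Omega(s)-\Omega_*(s)\big]<0\qquad(s\ne x).
\]
The unique maximizer is thus $y_0=x/z=1-e^{-\lambda}$. W.h.p.\ the complement of the critical set has size $xh+o(h)$ and contains $n(\Lambda(1)-b_\Lambda(y_0))+o(h)=(x+\kappa)h+o(h)$ members.

There are only $O(h^2)$ possible values of these two numbers. We can therefore fix values $f=xh+o(h)$ and $m_1=(x+\kappa)h+o(h)$ that occur together with probability $e^{-o(h)}$. Let $\alpha$ be the probability that a given set $F$ of size $f$ is saturated and contains exactly $m_1$ members of $M$. By (D2) and a union bound,
\[
\binom nf\,\alpha\,e^{-\lambda(n-f)}\ge e^{-o(h)}.
\]
Since $\binom nf(1-e^{-\lambda})^fe^{-\lambda(n-f)}\le1$, it follows that
\begin{equation}\label{eq:inner}
\alpha\ge(1-e^{-\lambda})^{xh}\,e^{-o(h)}.
\end{equation}

\emph{Step 2: members with at least two points outside $F$.} Let $T$ be the complement of $F$ among all $h$ coordinates. The subsets with at least two points in $T$ have total intensity $chb(x)+o(h)$. Divide their intensities by $Q$ and take traces on $T$. The resulting multiset has
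\[
\Lambda(y)=\frac c{Qu}\big[\Omega(x+uy)-\Omega(x)-uy\,\Omega'(x)\big].
\]
By \eqref{eq:star},
\[
u\big[\Delta_\Lambda(y)-\Delta_\Lambda(0)\big]=\frac cQ\big[\Omega(x+uy)-\Omega_*(x+uy)\big]<0\qquad(y>0).
\]
So Lemma~\ref{lem:typical} applies with $y_0=0$. For some $m_2=(u-\nu_*)h+o(h)$, the following event has probability $e^{-o(h)}$ under the reduced intensities: there are exactly $m_2$ such members, and the critical set of their traces omits only $o(h)$ points of $T$. Multiplying by the likelihood ratio, its probability under the original intensities is at least
\begin{equation}\label{eq:outer}
Q^{m_2}\,e^{-(1-1/Q)chb(x)-o(h)}.
\end{equation}

\emph{Step 3: summing over $F$.} Let $\mathcal E_F$ be the intersection of the event defining $\alpha$, the event of Step~2, and the event that no member has exactly one point in $T$. These three events are independent, and the last has probability $e^{-u\lambda h+o(h)}$.

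On $\mathcal E_F$ there are exactly $m'=m_1+m_2=\mu h+o(h)$ columns, and $N_0\ge\df(T)=\nu_*h+o(h)$. By (D3), the critical set of $M$ differs from $T$ in only $o(h)$ points. Each outcome therefore belongs to at most $e^{o(h)}$ of the events $\mathcal E_F$ with $|F|=f$. Hence, with exactly $m'$ columns,
\[
\Pr\{N_0\ge\nu_*h-o(h)\}\ge e^{-o(h)}\binom hf\frac{\Pr\{\mathcal E_F\}}{\Pr\{\Po(ch)=m'\}}.
\]
By \eqref{eq:inner} and \eqref{eq:outer}, the exponent of the right side is at least
\[
H_b(x)+x\ln(1-e^{-\lambda})-u\lambda+(u-\nu_*)\ln Q-\Big(1-\frac1Q\Big)c\,b(x)+c-\mu+\mu\ln\frac\mu c .
\]
Since $c-\mu=(1-1/Q)(c\,b(x)+u\lambda)$, this expression equals
\[
H_b(x)+x\ln(1-e^{-\lambda})-\frac{u\lambda}Q+(u-\nu_*)\ln Q+\mu\ln p,
\]
which is $\Theta$ by the equality case of \eqref{eq:var}. Finally, passing from $m'$ to $m$ columns changes $N_0$ by at most $|m-m'|=o(h)$. \hfill$\blacksquare$

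\end{document}
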